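\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\vec C_\ell}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{\bf Density Corr\'adi--Hajnal theorem for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Gallai (1959) found the number of edges that forces a matching of a given size. Allen, B\"ottcher, Hladk\'y and Piguet (2015) found the number that forces a given number of vertex-disjoint triangles in a large graph. In digraphs, the threshold for a single directed cycle goes back to Brown--Harary (1970) and H\"aggkvist--Thomassen (1976), and was completed by Zhou--Li (2023).

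We solve the corresponding tiling problem for large digraphs. For every $\ell\ge3$, all sufficiently large $n$ and every $k$, we determine exactly the maximum number of arcs in an $n$-vertex digraph without $k+1$ vertex-disjoint directed cycles of length $\ell$. We also describe the extremal digraphs. They form two classes for every $\ell$, and the change from one to the other occurs at $k+1=2(n+1)/(\ell^2+1)$.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}

Our digraphs have no loops or parallel arcs, but two vertices may be joined by an arc in each direction. Such a pair is a \textbf{digon}. We write $|D|$ for the number of arcs of $D$, and $\C$ for the directed cycle of length $\ell$. A \textbf{$\C$-tiling} is a set of vertex-disjoint copies of $\C$, and $\nu(D)$ is the size of a largest one in $D$. Let $\ex(n,(k+1)\C)$ be the maximum of $|D|$ over all $n$-vertex digraphs with $\nu(D)\le k$. We study the following question.
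\begin{equation}\label{question}
\text{How many arcs force an $n$-vertex digraph to contain $k+1$ disjoint copies of $\C$?}\tag{$\ast$}
\end{equation}

For graphs, questions of this kind begin with matchings.

\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:EG}
For $n\ge2k+2$, the maximum number of edges in an $n$-vertex graph without $k+1$ disjoint edges is $\max\{kn-\binom{k+1}2,\binom{2k+1}2\}$.
\end{theorem}

For triangles, the minimum degree threshold is given by the Corr\'adi--Hajnal Theorem~\cite{CH}. The density threshold was found for small $k$ by Erd\H{o}s~\cite{Erd} and Moon~\cite{Moon}. Allen--B\"ottcher--Hladk\'y--Piguet~\cite{ABHP} found it for all $k$ and large $n$, and their answer has four regimes.

For digraphs, minimum degree conditions for cycle tilings have been studied by Wang~\cite{Wang}, Czygrinow--Kierstead--Molla~\cite{CKM} and Molla--Treglown~\cite{MT}, among others. Two cases of the density question~\eqref{question} are known. The first is $\ell=2$, which is Theorem~\ref{thm:EG} applied to the graph of digons. The second is $k=0$. To state it, write $m=q(\ell-1)+r$ with $0\le r<\ell-1$, and put
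\[
f(m):=q\binom{\ell-1}2+\binom r2 .
\]

\begin{theorem}[Brown--Harary~\cite{BH}, H\"aggkvist--Thomassen~\cite{HT}, Zhou--Li~\cite{ZL}]\label{thm:ZL}
For all $\ell\ge3$ and all $m$, we have $\ex(m,\C)=\binom m2+f(m)$.
\end{theorem}

Here $\ell=3$ is due to Brown and Harary, the case $(\ell-1)\mid m$ to H\"aggkvist and Thomassen, and the general case to Zhou and Li. The bound is attained by a sequence of complete digraphs, $q$ of order $\ell-1$ and one of order $r$, with all arcs from earlier ones to later ones.

We know of no earlier answer to~\eqref{question} with $k\ge1$ and $\ell\ge3$. Our main result answers it for all $k$ and $\ell$, provided that $n$ is large in terms of $\ell$.

\begin{theorem}\label{thm:main}
For every $\ell\ge3$ there is $n_0$ such that, for all $n\ge n_0$ and all $k\ge0$ with $\ell(k+1)\le n$,
\[
\ex(n,(k+1)\C)=\binom n2+f(n-k)+
\begin{cases}
kn-\binom{k+1}2,&\text{if } k+1\le\frac{2(n+1)}{\ell^2+1},\\[0.5em]
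\ell^2\binom{k+1}2-k,&\text{if } k+1\ge\frac{2(n+1)}{\ell^2+1}.
\end{cases}
\]
Every extremal digraph belongs to one of the classes $\E_1(n,k)$ and $\E_2(n,k)$ defined below.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For $\ell=2$ the formula becomes that of Theorem~\ref{thm:EG}, increased by $\binom n2$. For $k=0$ it becomes that of Theorem~\ref{thm:ZL}.
\item For a single triangle, the directed Tur\'an number is twice the undirected one. Comparing Theorem~\ref{thm:main} with~\cite{ABHP} shows that this persists for tilings up to $k\approx n/5$. It fails by $\Omega(n^2)$ whenever $k/n$ tends to a point of $(1/5,1/3)$.
\end{enumerate}

\subsection{Extremal constructions}

Call a $\C$-free digraph \textbf{extremal} if it attains the bound in Theorem~\ref{thm:ZL}. Put $N:=\ell(k+1)-1$.
\begin{itemize}
\item A digraph $D$ on $n$ vertices is in $\E_1(n,k)$ if it has a set $X$ of $k$ vertices, each joined by digons to all other vertices, such that $D-X$ is an extremal $\C$-free digraph.
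\item A digraph $D$ on $n$ vertices is in $\E_2(n,k)$ if it has a partition $U^-\cup K\cup U^+$ with the following properties. The set $K$ induces a complete digraph on $N$ vertices, and $D-K$ is an extremal $\C$-free digraph. The arcs between $K$ and $D-K$ are exactly all arcs from $U^-$ to $K$ and all arcs from $K$ to $U^+$. There is no arc from $U^+$ to $U^-$. The sets $U^-$ and $U^+$ may be empty.
\end{itemize}
In the first class every copy of $\C$ meets $X$, and in the second every copy lies in $K$. So $\nu(D)\le k$ in both. Members of $\E_i(n,k)$ have $\binom n2+g_i(n,k)$ arcs, where
\begin{align*}
g_1(n,k)&:=f(n-k)+kn-\binom{k+1}2,\\
g_2(n,k)&:=\binom N2+f(n-N)=f(n-k)+\ell^2\binom{k+1}2-k .
\end{align*}
The last equality uses $f(n-k)=f(n-N)+(k+1)\binom{\ell-1}2$. Let $g:=\max\{g_1,g_2\}$. Since $0\le f(m+1)-f(m)\le\ell-2$, direct calculation gives the following.

\begin{fact}\label{fact:g}
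Let $k\ge1$ and $n\ge\ell(k+1)$.
\begin{enumerate}
\item $g_1(n,k)=g_1(n-1,k-1)+n-1$ and $g_2(n,k)=g_2(n-1,k-1)+\ell^2k-1$.
\item $g_1(n,k)-g_2(n,k)=k\bigl(n+1-\tfrac12(\ell^2+1)(k+1)\bigr)$.
\item $g(n,k-1)<g(n,k)$.
\end{enumerate}
\end{fact}

By (ii), the formula in Theorem~\ref{thm:main} equals $\binom n2+g(n,k)$. So the constructions prove the lower bound.

\subsection{Setup}

The integer $\ell\ge3$ is fixed from now on, and implicit constants may depend on it. Paths and cycles are directed. Two vertices are \textbf{adjacent} if at least one arc joins them.

For distinct vertices $u,v$, let $s(u,v)$ be the number of arcs between them minus one. Thus $s(u,v)$ is $1$ for a digon, $0$ for a single arc, and $-1$ for a nonadjacent pair. We write $s(A)$ for the sum of $s$ over the unordered pairs in $A$. For disjoint $A$ and $B$, we write $s(A,B)$ for the sum over the pairs between them. The \textbf{surplus} of an $n$-vertex digraph $D$ is
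\[
s(D):=s(V(D))=|D|-\binom n2 .
\]
A \textbf{missing arc} is an ordered pair of distinct vertices that is not an arc. Let $\mis(A)$ count the missing arcs inside $A$, and let $\mis^*(A)$ count those with at least one end in $A$. In particular, $s(A)=\binom{|A|}2-\mis(A)$.

We call $D$ \textbf{critical} if $\nu(D-v)=\nu(D)$ for every vertex $v$. A \textbf{cover} of a digraph $R$ is a function $c\colon V(R)\to\mathbb R_{\ge0}$ such that
\[
c(v_1)+\dots+c(v_\ell)\ge\ell
\]
for every closed walk $v_1\cdots v_\ell v_1$. The vertices of the walk need not be distinct.

\medskip
\noindent\textbf{Outline of the proof}:
A vertex whose deletion lowers $\nu$ can be removed by induction, as in~\cite{Erd,Moon}. So it is enough to treat critical digraphs. We first prove an asymptotic inequality by passing to a reduced digraph and taking a cover of small total weight. Fractional covers were used in this way for graph tilings by Hladk\'y--Hu--Piguet~\cite{HHP}.

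The main difficulty is that many digraphs with unrelated structures have surplus about zero. Transitive tournaments are examples, and so are balanced complete bipartite digraphs. Vertices of large weight can be joined by digons to large parts of such digraphs. We overcome this in three steps. We pair up the digons among vertices of weight less than $1$. We then stretch all weights away from $1$ by the factor that minimizes their sum. Finally, a symmetrization argument reduces the remaining digons to a bounded configuration, which can be analysed through closed walks.

The resulting inequality has a stability term. It shows that a critical digraph with surplus at least $g(n,k)$ contains an almost complete subdigraph on about $\ell k$ vertices, and an exchange argument then gives the exact structure.

\medskip
\noindent\textbf{Organization of the paper}:
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:free} treats $\C$-free digraphs with surplus close to zero, and Section~\ref{sec:cover} treats digraphs with a cover. In Section~\ref{sec:global} we prove Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains open problems.

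\section{Preliminaries}\label{sec:prelim}

We use four classical results.

\begin{theorem}\label{thm:classical}
The following statements hold.
\begin{enumerate}
\item (R\'edei~\cite{Redei}) A set of pairwise adjacent vertices in a digraph has a spanning path.
\item (Tur\'an~\cite{Turan}) A $K_{r+1}$-free graph on $m$ vertices has at least $\frac{m^2}{2r}-\frac m2$ nonadjacent pairs.
\item (K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}) For fixed $t$, a $K_{t,t}$-free graph on at most $n$ vertices has $o(n^2)$ edges.
\item (Hajnal--Szemer\'edi~\cite{HS}) Suppose that a graph has $\ell q$ vertices, and that each is nonadjacent to fewer than $q$ others. Then it contains $q$ disjoint copies of $K_\ell$.
\end{enumerate}
\end{theorem}

An ordered pair $(A,B)$ of disjoint vertex sets is \textbf{$\varepsilon$-regular with density $d$} if the bipartite graph formed by the arcs from $A$ to $B$ is, in the usual sense.

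\begin{theorem}[Alon--Shapira~\cite{AS}]\label{thm:reg}
For all $\varepsilon>0$ and $m_0$ there is $m_1$ such that the following holds. Every digraph on $n\ge m_1$ vertices has a vertex partition $V_0,V_1,\dots,V_m$ with $m_0\le m\le m_1$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_m|$. In it, all but at most $\varepsilon m^2$ of the ordered pairs $(V_i,V_j)$ with $i\ne j$ and $i,j\ge1$ are $\varepsilon$-regular.
\end{theorem}

The next statement is the usual embedding lemma (see~\cite{KS}), applied after shrinking the sets $U_i$ to disjoint subsets.

\begin{lemma}\label{lem:embed}
For every $d>0$ there are $\varepsilon>0$ and $p_0$ such that the following holds. Let $W_1,\dots,W_\ell$ be vertex sets of size $p\ge p_0$, any two of which are equal or disjoint. Suppose that each $(W_i,W_{i+1})$, with indices modulo $\ell$, is $\varepsilon$-regular with density at least $d$. If $U_i\subseteq W_i$ and $|U_i|\ge dp$ for all $i$, then there is a cycle $u_1\cdots u_\ell u_1$ with $u_i\in U_i$.
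\end{lemma}

We also need a weighted form of Tur\'an's theorem. Its proof is the argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:MS}
Let $G$ be a graph with $Z$ nonadjacent pairs, and let $\phi\colon V(G)\to\mathbb R_{\ge0}$. Then $G$ has a clique $Q$, possibly empty, such that
\[
\sum_{v\in V(G)}\phi(v)-Z\le\frac12\sum_{v\in Q}\phi(v)^2+\frac{|V(G)|}2 .
\]
\end{lemma}

\begin{proof}
For nonnegative vectors $x$, put
\[
F(x):=\sum_v\phi(v)x_v-\frac12\sum_vx_v^2-\sum_{\{u,v\}\notin E(G)}x_ux_v .
\]
Choose a maximizer $x$ with smallest support $Q$. If $u,v\in Q$ are nonadjacent, then $F$ is affine when we move weight between $u$ and $v$. So we could remove one of them from the support without decreasing $F$. Hence $Q$ is a clique, and $F(x)\le\frac12\sum_{v\in Q}\phi(v)^2$. Now compare $F(x)$ with the value at the all-ones vector.
\end{proof}

\section{Local estimation I: $\C$-free digraphs}\label{sec:free}

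In this section we prove two properties of $\C$-free digraphs whose surplus is not far below zero. A full stability theorem for such digraphs is due to K\"uhn--Osthus--Townsend--Zhao~\cite{KOTZ}. The short proof below uses an observation of H\"aggkvist and Thomassen about the two ends of a path of digons.

\begin{lemma}\label{lem:free}
For every $\eta>0$ there is $\delta>0$ such that the following holds for large $n$. Let $F$ be a $\C$-free digraph with at most $n$ vertices and $s(F)\ge-\delta n^2$.
\begin{enumerate}
\item Every vertex $v$ satisfies $s(v,V(F)\setminus\{v\})\le\eta n$.
\item All but at most $\eta n$ vertices of $F$ can be covered by disjoint paths, each on $\ell-1$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=\eta^2/(30\ell)$ and fix a vertex $v$. A \textbf{block} consists of two disjoint sets of size $\lfloor\ell/2\rfloor$ such that every pair between them is a digon. Take a maximal family of disjoint blocks in $F-v$, and let $U$ be the set of vertices of $F-v$ that it leaves uncovered.

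If $\ell$ is even, then a block contains $\C$, so the family is empty. If $\ell$ is odd, then a block $B$ has $\ell-1$ vertices. Any $a,b$ on opposite sides of $B$ are the ends of a spanning path of digons. Hence a vertex $z\notin B$ has at most one of the arcs $za,bz$ and at most one of the arcs $zb,az$. This gives $s(z,a)+s(z,b)\le0$. Summing over a perfect matching between the sides, we obtain $s(z,B)\le0$.

In both cases, therefore,
\[
s(v,V(F)\setminus\{v\})\le s(v,U)\qquad\text{and}\qquad s(F)\le s(U)+2\ell n .
\]
By Theorem~\ref{thm:classical}(iii), the set $U$ spans at most $\delta n^2$ digons. So it spans at most $3\delta n^2$ nonadjacent pairs. By Theorem~\ref{thm:classical}(ii) and (i), every subset of $U$ with more than $\eta n/2$ vertices contains a path on $\ell-1$ vertices.

The vertices of $U$ joined to $v$ by digons contain no such path, since $F$ is $\C$-free. This proves (i). For (ii), take a spanning path in each block and then choose paths in $U$ greedily.
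\end{proof}

\section{Local estimation II: digraphs with a cover}\label{sec:cover}

This section is devoted to the following inequality, which is the core of the proof.

\begin{proposition}\label{prop:cover}
Let $R$ be a digraph on $m$ vertices with a cover of total weight at most $y$. Then $V(R)$ has a partition $H\cup M\cup L$ such that $\ell|H|+|M|\le y$, the digraph $R[L]$ has no closed walk of length $\ell$, and
\[
s(R)\le|H|m-\frac{|H|^2}2+\frac{(y-\ell|H|)^2}2-\frac{(y-\ell|H|-|M|)^2}{16}-\frac{\mis^*(H)+\mis(M)}2+\ell m .
\]
\end{proposition}

Throughout the section, $c$ is such a cover and $L:=\{v:c(v)<1\}$. By the definition of a cover, $R[L]$ has no closed walk of length $\ell$.

\subsection{Pairing and stretching}

Let $\Pi$ be a maximal family of disjoint digons in $L$, and let $L'$ be the set of vertices of $L$ that it leaves uncovered. Then $L'$ spans no digon. If $\ell$ is even, then $\Pi$ is empty, because a digon carries a closed walk of length $\ell$. For $\{v,v'\}\in\Pi$, put $\bar c(v)=\bar c(v'):=\frac12(c(v)+c(v'))$. For all other vertices, put $\bar c(v):=c(v)$.

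\begin{claim}\label{cl:pair}
Suppose that $P=\{v,v'\}\in\Pi$, $z\notin P$ and $s(z,P)>0$. Then
\[
(\ell-1)(1-\bar c(v))\le c(z)-1 .
\]
In particular, $z\notin L$.
\end{claim}

\begin{proof}
At least three arcs join $z$ to $P$. So, after swapping $v$ and $v'$ if necessary, both $zv$ and $v'z$ are arcs. Since $\ell$ is odd, $z\,v\,v'\,v\,v'\cdots v\,v'\,z$ is a closed walk of length $\ell$ in which $v$ and $v'$ each occur $(\ell-1)/2$ times. Hence $c(z)+(\ell-1)\bar c(v)\ge\ell$.
\end{proof}

Let $Z$ be the number of nonadjacent pairs in $L'$. Claim~\ref{cl:pair} gives
\begin{equation}\label{eq:sL}
s(L)\le|\Pi|+s(L')=|\Pi|-Z .
\end{equation}

Next we stretch the weights. For $\lambda\ge1$, let
\[
w_\lambda(v):=\min\bigl\{\ell,\ \max\{0,\ 1+\lambda(\bar c(v)-1)\}\bigr\}.
\]
The sum $\sum_vw_\lambda(v)$ is continuous and piecewise linear in $\lambda$, and it is eventually constant. Fix $\lambda\ge1$ minimizing it, and write $w:=w_\lambda$. Then $\sum_vw(v)\le\sum_vw_1(v)\le y$. Note that $L=\{v:w(v)<1\}$. Define
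\[
H:=\{v:w(v)=\ell\},\qquad M:=\{v:1\le w(v)<\ell\},\qquad L_+:=\{v\in L:w(v)>0\}.
\]
For $u\in M$ and $v\in L$, put $\gamma(u):=w(u)-1\in[0,\ell-1)$ and $\beta(v):=1-w(v)\in(0,1]$. Then
\begin{equation}\label{eq:scale}
\gamma(u)=\lambda(c(u)-1)\qquad\text{and}\qquad\beta(v)\le\lambda(1-\bar c(v)).
\end{equation}
Since $\bar c=c$ on $L'$, this has the following consequence.

\begin{fact}\label{fact:walk}
On every closed walk of length $\ell$ in $R[M\cup L']$, the sum of $\beta$ over the visits to $L'$ is at most the sum of $\gamma$ over the visits to $M$.
\end{fact}

Put
\[
\Gamma:=\sum_{u\in M}\gamma(u),\qquad\Lambda:=\sum_{v\in L}w(v),\qquad\Theta:=\Gamma+\Lambda .
\]
Counting the total weight gives
\begin{equation}\label{eq:total}
\ell|H|+|M|+\Theta\le y .
\end{equation}
The right derivative of $\sum_vw_\lambda(v)$ at our choice of $\lambda$ is $\bigl(\Gamma-\sum_{v\in L_+}\beta(v)\bigr)/\lambda$, and it is nonnegative. Therefore
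\begin{equation}\label{eq:Lplus}
|L_+|=\Lambda+\sum_{v\in L_+}\beta(v)\le\Theta .
\end{equation}

\subsection{Upper bound for $s(M,L)+s(L)$}

For $u\in M$, define
\[
G_u:=\{v\in L:(\ell-1)\beta(v)\le\gamma(u)\},\qquad
B_u:=\{v\in L'\setminus G_u:\{u,v\}\text{ is a digon}\}.
\]
Since $\gamma(u)<\ell-1$, we have $G_u\subseteq L_+$. If $P\in\Pi$ and $s(u,P)>0$, then $P\subseteq G_u$ by Claim~\ref{cl:pair} and~\eqref{eq:scale}. Using $1=w(v)+\beta(v)$, we obtain
\begin{equation}\label{eq:suL}
s(u,L)\le|G_u|+|B_u|\le\Lambda+\sum_{v\in G_u}\beta(v)+\sum_{v\in B_u}\beta(v).
\end{equation}
Let
\[
X:=\sum_{u\in M}\sum_{v\in G_u}\beta(v),\qquad
\phi(v):=\beta(v)\cdot|\{u\in M:v\in B_u\}|\quad(v\in L').
\]
Apply Lemma~\ref{lem:MS} to $\phi$ and the underlying graph of $R[L']$. We get a set $Q\subseteq L'$ of pairwise adjacent vertices. Summing~\eqref{eq:suL} over $M$ and adding~\eqref{eq:sL} gives
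\begin{equation}\label{eq:ML}
s(M,L)+s(L)\le|M|\Lambda+X+\frac12\sum_{v\in Q}\phi(v)^2+\frac m2 .
\end{equation}
For $u,u'\in M$, let $J(u,u'):=Q\cap B_u\cap B_{u'}$. Expanding the squares, we have
\begin{equation}\label{eq:expand}
\sum_{v\in Q}\phi(v)^2=\sum_{(u,u')\in M^2}\ \sum_{v\in J(u,u')}\beta(v)^2 .
\end{equation}

\begin{lemma}\label{lem:J}
Let $u,u'\in M$ and $J:=J(u,u')$.
\begin{enumerate}
\item $|J|\le\ell-2$.
\item If $|J|\ne1$, or if $u$ and $u'$ are distinct and adjacent, then $\sum_{v\in J}\beta(v)\le\gamma(u)+\gamma(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:classical}(i), any $i\ge1$ vertices of $J$ form a cycle of length $i+1$ together with $u$. Suppose that $J$ had $\ell-1$ vertices. By Fact~\ref{fact:walk}, one of them would satisfy $(\ell-1)\beta(v)\le\gamma(u)$, and so would lie in $G_u$. This proves (i).

For (ii), put $j:=|J|$. The case $j=0$ is trivial.

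\medskip
\noindent\textbf{Case 1}: $j\ge2$.

Let $\rho:=\lceil\ell/(j+1)\rceil$. By (i) we have $\rho\ge2$. Since $\ell\ge(\rho-1)(j+1)+1$,
\begin{equation}\label{eq:rho}
2\ell-\rho(j+2)\ge j(\rho-2)\ge0 .
\end{equation}
In particular $\rho\le\ell-\rho\le\rho j$. So we can write $\ell-\rho=j_1+\dots+j_\rho$ with $1\le j_i\le j$. For each $i$, take a cycle through $u$ and the $j_i$ vertices of $J$ with the largest values of $\beta$. Together these $\rho$ cycles form a closed walk of length $\ell$. Fact~\ref{fact:walk} gives
\[
\frac{\ell-\rho}{j}\sum_{v\in J}\beta(v)\le\rho\,\gamma(u).
\]
By~\eqref{eq:rho} we have $\rho j\le2(\ell-\rho)$, so $\sum_{v\in J}\beta(v)\le2\gamma(u)$. The same bound holds with $u'$ in place of $u$, and we take the average.

\medskip
\noindent\textbf{Case 2}: $J=\{v\}$, and $u,u'$ are distinct and adjacent.

If $\ell$ is even, then the closed walk alternating between $u$ and $v$ gives $\beta(v)\le\gamma(u)$. If $\ell$ is odd, we go once round a cyclic triangle on $\{u,u',v\}$, and then $(\ell-3)/2$ times round the digon $\{u,v\}$. This gives
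\[
\tfrac{\ell-1}2\,\beta(v)\le\tfrac{\ell-1}2\,\gamma(u)+\gamma(u'),
\]
which implies the required bound.
\end{proof}

Define
\[
Y:=\sum_{(u,u')\in M^2}\min\{\ell-2,\ \gamma(u)+\gamma(u')\}.
\]
Recall that $\beta\le1$. So, by Lemma~\ref{lem:J}, the inner sum in~\eqref{eq:expand} is at most the corresponding term of $Y$, with two exceptions. If $u=u'$, it is at most $\ell-2$. If $u,u'$ are nonadjacent and $|J(u,u')|=1$, it is at most $1$. There are at most $\mis(M)$ ordered nonadjacent pairs, so
\begin{equation}\label{eq:Q}
\sum_{v\in Q}\phi(v)^2\le Y+\mis(M)+(\ell-2)m .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:cover}}

It remains to bound $X$ and $Y$ together.

\begin{lemma}\label{lem:XY}
We have $2X+Y\le2|M|\Gamma+\frac78\Theta^2$.
\end{lemma}

\begin{proof}
Clearly $Y\le2|M|\Gamma$. By the definition of $G_u$ and~\eqref{eq:Lplus},
\begin{equation}\label{eq:X}
2X\le\frac2{\ell-1}\sum_{u\in M}\gamma(u)|G_u|\le\frac{2}{\ell-1}\Gamma\Theta .
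\end{equation}
This proves the lemma if $\ell\ge4$. It also proves it if $\ell=3$ and $\Lambda\ge\Theta/8$, since then $\Gamma\le\frac78\Theta$.

So assume that $\ell=3$ and $\Lambda<\Theta/8$. Let $M_1:=\{u\in M:\gamma(u)>3/2\}$ and $\Gamma_1:=\sum_{u\in M_1}\gamma(u)$. If $u\in M\setminus M_1$, then every $v\in G_u$ has $w(v)\ge1/4$, and so $|G_u|\le4\Lambda\le\Theta/2$. The first inequality in~\eqref{eq:X} now gives
\[
2X\le\Gamma_1\Theta+\tfrac12(\Gamma-\Gamma_1)\Theta\le\tfrac12\Gamma_1\Theta+\tfrac12\Theta^2 .
\]
For $u,u'\in M_1$, both $\gamma(u)$ and $\gamma(u')$ lie in $(3/2,2)$. Hence
\[
\gamma(u)+\gamma(u')-1\ge\tfrac23(\gamma(u)+\gamma(u'))\ge\tfrac23\gamma(u)\gamma(u'),
\]
and so $Y\le2|M|\Gamma-\frac23\Gamma_1^2$. Since $\frac12\Gamma_1\Theta-\frac23\Gamma_1^2\le\frac3{32}\Theta^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We have $s(M)\le\frac12|M|^2-\mis(M)$. Combining this with~\eqref{eq:ML}, \eqref{eq:Q} and Lemma~\ref{lem:XY}, we obtain
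\begin{align*}
s(M\cup L)&\le\frac{|M|^2}2+|M|(\Lambda+\Gamma)+\frac7{16}\Theta^2-\frac{\mis(M)}2+\ell m\\
&=\frac{(|M|+\Theta)^2}2-\frac{\Theta^2}{16}-\frac{\mis(M)}2+\ell m .
\end{align*}
The last expression increases with $\Theta\ge0$. So, by~\eqref{eq:total}, we may replace $\Theta$ by $y-\ell|H|-|M|$. The pairs meeting $H$ contribute at most $|H|m-\frac12|H|^2-\mis^*(H)$ to $s(R)$. Adding the two bounds proves the inequality, and~\eqref{eq:total} gives $\ell|H|+|M|\le y$.
\end{proof}

\section{Global estimation}\label{sec:global}

We first transfer Proposition~\ref{prop:cover} to large digraphs. We then settle the critical case and deduce Theorem~\ref{thm:main}.

\subsection{An asymptotic inequality}

Given $n$ and $k$, define
\[
\psi(h):=hn-\frac{h^2}2+\frac{\ell^2(k-h)^2}2 .
\]

\begin{proposition}\label{prop:asym}
Let $\delta>0$ and let $n$ be sufficiently large. Every $n$-vertex digraph $D$ with $\nu(D)=k$ has disjoint vertex sets $H$ and $M$ with the following properties.
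\begin{enumerate}
\item $\ell|H|+|M|\le\ell k+\delta n$.
\item $D-(H\cup M)$ can be made $\C$-free by deleting at most $\delta n^2$ arcs.
\item $s(D)\le\psi(|H|)-\frac1{16}(\ell k-\ell|H|-|M|)^2-\frac12(\mis^*(H)+\mis(M))+\delta n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $d$ small in terms of $\delta$. Then choose $\varepsilon$ and $1/m_0$ small in terms of $d$, and apply Theorem~\ref{thm:reg}. Put $p:=|V_1|$. Let $R$ be the digraph on $\{1,\dots,m\}$ in which $ij$ is an arc if $(V_i,V_j)$ is $\varepsilon$-regular with density at least $d$. Let $\hat R$ be the digraph on $V(D)$ consisting of all arcs from $V_i$ to $V_j$, for all arcs $ij$ of $R$. At most $2dn^2$ arcs of $D$ lie outside $\hat R$. Hence
\begin{equation}\label{eq:DR}
s(D)\le p^2s(R)-|\hat R\setminus D|+3dn^2 .
\end{equation}

Let $y^*$ be the least total weight of a cover of $R$. The constant function $1$ is a cover, so $y^*\le m$. By linear programming duality, the closed walks $\omega$ of length $\ell$ can be given weights $x_\omega\ge0$ with sum $y^*/\ell$ such that each vertex of $R$ carries weight at most $1$, counted with multiplicity.

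For each $\omega$ in turn, we choose $\lfloor(1-d)px_\omega\rfloor$ copies of $\C$ in $D$ that follow $\omega$, keeping all chosen cycles disjoint. Every cluster always has at least $dp$ unused vertices, so Lemma~\ref{lem:embed} allows this. Thus $k\ge(1-d)py^*/\ell-m^\ell$, which gives
\[
y^*\le y:=(\ell k+2dn)/p .
\]

Apply Proposition~\ref{prop:cover} to $R$ and $y$, obtaining a partition $H_R\cup M_R\cup L_R$. Let $H$ and $M$ be the unions of the clusters indexed by $H_R$ and $M_R$. Then (i) holds. A copy of $\C$ in $\hat R-(H\cup M)$ would give a closed walk of length $\ell$ in $R[L_R]$, so (ii) holds too.

At most $dn^2$ ordered pairs meet $V_0$ or lie inside a cluster. Therefore
\[
\mis^*_D(H)+\mis_D(M)\le p^2\bigl(\mis^*_R(H_R)+\mis_R(M_R)\bigr)+|\hat R\setminus D|+dn^2 .
\]
Multiply the inequality of Proposition~\ref{prop:cover} by $p^2$, and combine it with this bound and~\eqref{eq:DR}. Since $pm\le n$ and $py=\ell k+2dn$, we obtain (iii) with error term $O(dn^2)$, which is at most $\delta n^2$.
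\end{proof}

\subsection{Critical digraphs}

\begin{proposition}\label{prop:critical}
There is $n_1$ such that the following holds for all $n\ge n_1$ and $k\ge1$ with $\ell(k+1)\le n$. If $D$ is a critical digraph on $n$ vertices with $\nu(D)=k$ and $s(D)\ge g(n,k)$, then $D\in\E_2(n,k)$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Passing to a subsequence, we may assume that $k/n\to x$. Asymptotic notation refers to this sequence, and all estimates are uniform over the vertices concerned. Note that $s(D)\ge0$.

\begin{claim}\label{cl:x}
We have $x>0$.
\end{claim}

\begin{proof}
Suppose that $k=o(n)$. Let $T$ be the vertex set of a tiling of size $k$, and let $W:=V(D)\setminus T$. By Theorem~\ref{thm:ZL}, we have $s(W)\le f(n-k)$. Since $s(D)\ge g_1(n,k)$,
\[
s(T,W)\ge kn-\binom{k+1}2-\binom{\ell k}2\ge kn-\ell^2k^2 .
\]
So some $v\in T$ has $s(v,W)\ge n/\ell-\ell k$. As $D$ is critical, there is a tiling of size $k$ avoiding $v$. Let $U$ be the set of vertices of $W$ that it leaves uncovered.

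The digraph $D[U\cup\{v\}]$ is $\C$-free. It omits only $o(n)$ vertices of $D$, so its surplus is at least $-o(n^2)$. But $s(v,U)\ge n/\ell-o(n)$, which contradicts Lemma~\ref{lem:free}(i).
\end{proof}

Apply Proposition~\ref{prop:asym} with $\delta\to0$ slowly, and put $h:=|H|\le k+o(n)$. We have
\[
s(D)\ge g(n,k)\ge\max\{\psi(0),\psi(k)\}-n .
\]
On the other hand,
\[
\psi(h)=\Bigl(1-\frac hk\Bigr)\psi(0)+\frac hk\,\psi(k)-\frac{\ell^2-1}2\,h(k-h).
\]
So Proposition~\ref{prop:asym}(iii) forces
\begin{equation}\label{eq:stab}
h(k-h)=o(n^2),\qquad|M|=\ell(k-h)+o(n),\qquad\mis^*(H)+\mis(M)=o(n^2).
\end{equation}
It also forces $\psi(h)\ge\max\{\psi(0),\psi(k)\}-o(n^2)$. Passing to a further subsequence, we have $h=k+o(n)$ or $h=o(n)$.

\medskip
\noindent\textbf{Case 1}: $h=k+o(n)$.

Here $\psi(k)\ge\psi(0)-o(n^2)$, so $x\le2/(\ell^2+1)<1/\ell$. We also have $|M|=o(n)$ and
\[
s(D-H)\ge s(D)-\bigl(hn-h^2/2\bigr)\ge-o(n^2).
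\]
By~\eqref{eq:stab}, we can choose $H'\subseteq H$ of size $h'=k-o(n)$, with $1\le h'\le k$, such that each vertex of $H'$ is incident with $o(n)$ missing arcs.

Since $D$ is critical, some tiling of size $k$ avoids a given vertex of $H'$. At least $k-h'+1$ of its cycles avoid all of $H'$. Fix exactly $k-h'+1=o(n)$ such cycles, and let $U$ be the set of vertices lying outside them and outside $H\cup M$. Then $|U|=n-k-o(n)$.

By Proposition~\ref{prop:asym}(ii), the digraph $D[U]$ has a spanning $\C$-free subdigraph with surplus at least $-o(n^2)$. By Lemma~\ref{lem:free}(ii), it contains
\[
\frac{n-k}{\ell-1}-o(n)\ge k+\Omega(n)
\]
disjoint paths on $\ell-1$ vertices, where we used $x<1/\ell$. Each vertex of $H'$ closes all but $o(n)$ of these paths into a copy of $\C$. So we can greedily assign different paths to all vertices of $H'$. This gives $k+1$ disjoint cycles in total, a contradiction.

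\medskip
\noindent\textbf{Case 2}: $h=o(n)$.

Here $|M|=\ell k+o(n)$ and $\mis(M)=o(n^2)$. Put $\eta:=x/10$. Let $K$ be the set of all vertices $v$ of $D$ with at most $\eta n$ missing arcs between $v$ and $M\setminus\{v\}$. Then $|M\setminus K|=o(n)$.

Let $K'\subseteq K$ have at least $\ell k/2$ vertices, of which at most $\eta n$ lie outside $M$. Each vertex of $K'$ is joined by digons to all but at most $2\eta n$ other vertices of $K'$, and $2\eta n<\lfloor|K'|/\ell\rfloor$. By Theorem~\ref{thm:classical}(iv),
\begin{equation}\label{eq:tile}
\text{every such $K'$ has a tiling that leaves fewer than $\ell$ of its vertices uncovered.}
\end{equation}
In particular, $|K'|\le N$. Taking $K'$ to consist of $K\cap M$ and as many further vertices as allowed, we see that $|K\setminus M|=o(n)$. Hence $|K|=\ell k+o(n)$ and $|K|\le N$. Moreover,
\begin{equation}\label{eq:outside}
\text{each vertex outside $K$ has at least $\eta n/2$ missing arcs between itself and $K$.}
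\end{equation}

The \textbf{gain} of a tiling is the number of vertices outside $K$ that it covers. Let $t$ be the largest gain of a tiling in $D$.

\begin{claim}\label{cl:gain}
We have $|K|+t\le N$. In particular, $t=o(n)$.
\end{claim}

\begin{proof}
Put $t_0:=N+1-|K|=o(n)$, and suppose that $t\ge t_0$. Then some tiling with at most $t_0$ cycles has gain at least $t_0$. It uses $o(n)$ vertices of $K$, so we can apply~\eqref{eq:tile} to the rest of $K$. The resulting tiling covers at least $|K|+t_0-(\ell-1)>\ell k$ vertices, a contradiction.
\end{proof}

Fix a tiling $\T$ with gain $t$ in which no cycle lies inside $K$. Then $|V(\T)|\le\ell t$. Put
\[
K':=K\setminus V(\T)\qquad\text{and}\qquad U:=V(D)\setminus(K\cup V(\T)).
\]
By the maximality of $t$, no copy of $\C$ in $D[K'\cup U]$ meets $U$. In particular, $D[U]$ is $\C$-free.

\begin{claim}\label{cl:uK}
Every $u\in U$ satisfies $s(u,K')\le0$.
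\end{claim}

\begin{proof}
Suppose not. Then the in-neighbourhood and the out-neighbourhood of $u$ in $K'$ have total size greater than $|K'|$. So both are nonempty, and the larger one has more than $|K'|/2>2\eta n+\ell$ vertices. We can therefore greedily build a path of digons on $\ell-1$ vertices of $K'$ that starts in the smaller neighbourhood and ends in the larger one. Traversed in the appropriate direction, it forms a copy of $\C$ with $u$, a contradiction.
\end{proof}

\begin{claim}\label{cl:zU}
Every $z\in V(\T)$ satisfies $s(z,U)\le o(n)$.
\end{claim}

\begin{proof}
We have
\[
s(D)\ge\tfrac12\ell^2k^2-n,\qquad s(K\cup V(\T))\le\tfrac12N^2,\qquad s(V(\T),U)\le\ell tn .
\]
Together with Claim~\ref{cl:uK}, these give $s(U)\ge-o(n^2)$.

Since $D$ is critical, there is a tiling of size $k$ avoiding $z$. Its gain is at most $t$, so it covers at most $t=o(n)$ vertices of $U$. Let $U_z$ be the set of remaining vertices of $U$. Then $D[U_z\cup\{z\}]$ is $\C$-free and has surplus at least $-o(n^2)$. By Lemma~\ref{lem:free}(i), we have $s(z,U_z)\le o(n)$, and the claim follows.
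\end{proof}

Put $N':=|K|+t\le N$. By~\eqref{eq:outside}, Claim~\ref{cl:zU} and Theorem~\ref{thm:ZL},
\begin{align*}
s(D)&=s(K\cup V(\T))+s(V(\T),U)+s(K',U)+s(U)\\
&\le\binom{N'}2-\mis(K)-\frac{t\eta n}2+\ell t\cdot o(n)+s(K',U)+f(n-N')\\
&\le\binom{N'}2+f(n-N')-\mis(K)-\frac{t\eta n}4+s(K',U).
\end{align*}
The function $\binom{N'}2+f(n-N')$ is strictly increasing for $N'\ge\ell-1$, and it equals $g_2(n,k)$ at $N'=N$. Since $s(D)\ge g_2(n,k)$, Claim~\ref{cl:uK} shows that equality holds throughout. So $t=0$, the set $K$ induces a complete digraph on $N$ vertices, and $D[U]$ is an extremal $\C$-free digraph. Moreover, $s(u,K)=0$ for every $u\in U$.

As $t=0$, no copy of $\C$ meets $U$. Each $u\in U$ has exactly $N\ge3$ arcs between itself and $K$. If it had both an in-neighbour and an out-neighbour in $K$, then these could be chosen distinct, and $u$ would lie on a copy of $\C$. So $U=U^-\cup U^+$, where the vertices of $U^-$ send all $N$ arcs to $K$ and those of $U^+$ receive all $N$ arcs from $K$. An arc from $U^+$ to $U^-$ would form a copy of $\C$ with $\ell-2$ vertices of $K$. Hence $D\in\E_2(n,k)$, contrary to the choice of $D$.
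\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_1$ be given by Proposition~\ref{prop:critical}, and put $n_0:=2n_1$. We prove the following statement by induction on $k$, for all $n$ with $n-k\ge n_1$ and $\ell(k+1)\le n$.
\begin{quote}
If $D$ has $n$ vertices, $\nu(D)=k$ and $s(D)\ge g(n,k)$, then $D\in\E_1(n,k)\cup\E_2(n,k)$, and consequently $s(D)=g(n,k)$.
\end{quote}
By Fact~\ref{fact:g}(iii) and the constructions, this implies the theorem.

For $k=0$, Theorem~\ref{thm:ZL} shows that $D\in\E_1(n,0)$. Let $k\ge1$. If $D$ is critical, then Proposition~\ref{prop:critical} applies. Otherwise some vertex $v$ has $\nu(D-v)=k-1$, and the induction hypothesis gives
\begin{equation}\label{eq:ind}
g(n,k)\le s(D)\le s(D-v)+n-1\le g(n-1,k-1)+n-1 .
\end{equation}

\medskip
\noindent\textbf{Case 1}: $k=1$, or $g_1(n-1,k-1)>g_2(n-1,k-1)$.

By Fact~\ref{fact:g}(i), the right-hand side of~\eqref{eq:ind} equals $g_1(n,k)$. So equality holds throughout. Thus $v$ is joined by digons to all other vertices, and $s(D-v)=g_1(n-1,k-1)$. It follows that $D-v\in\E_1(n-1,k-1)$. For $k=1$ this is the base case, and otherwise it holds because members of $\E_2(n-1,k-1)$ have smaller surplus. Hence $D\in\E_1(n,k)$.

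\medskip
\noindent\textbf{Case 2}: $k\ge2$ and $g_1(n-1,k-1)\le g_2(n-1,k-1)$.

Fact~\ref{fact:g}(ii) gives $n\le\frac12(\ell^2+1)k<\ell^2k$. So, by Fact~\ref{fact:g}(i), the right-hand side of~\eqref{eq:ind} is smaller than
\[
g_2(n-1,k-1)+\ell^2k-1=g_2(n,k).
\]
This is a contradiction, and the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

$\bullet$ Our value of $n_0$ is not explicit, since the proof uses the regularity lemma and a limiting argument. Theorems~\ref{thm:EG} and~\ref{thm:ZL} hold for every order, which suggests that the restriction is unnecessary.

\begin{conjecture}
The formula in Theorem~\ref{thm:main} holds for all $\ell\ge3$, $k\ge0$ and $n\ge\ell(k+1)$.
\end{conjecture}

\noindent$\bullet$ The class $\E_2(n,k)$ exists because a vertex can be joined in one direction to a complete digraph without entering any cycle. The same device works for every strongly connected digraph, but not for transitive tournaments. It would be interesting to determine the density tiling threshold for each tournament, and to see how it depends on the strong components.

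\end{document}
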